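\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\newtheorem{Qst}[Thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\rOS}{\overline{\mathsf{OS}}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\AOT}{\mathsf{AOT}}
\newcommand{\Alg}{\mathsf{P}}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\lead}{in}

\title{Koszul Orlik--Solomon Algebras without Quadratic Gr\"obner Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

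\begin{document}

\begin{abstract}
Le, Lowen and McCullough recently constructed non-supersolvable hyperplane arrangements with Koszul Orlik--Solomon algebras, and asked whether such an algebra can fail to be G-quadratic. We show that it can. In every rank $\geq 3$ we give irreducible arrangements over $\QQ$ whose Orlik--Solomon algebras are Koszul but have no quadratic Gr\"obner basis in any system of coordinates, over any field. The Orlik--Terao algebras of these arrangements are also Koszul, which settles the remaining ranks $3$ and $4$ of a question of Denham, Garrousian and Toh\v{a}neanu. We also prove an addition theorem for the Koszul property and use it to construct matroids with Koszul Orlik--Solomon algebras whose Poincar\'e polynomials do not split over $\QQ$. These matroids are not realizable, and the splitting question for arrangements remains open.
\end{abstract}

\maketitle

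\section{Introduction}

The Orlik--Solomon algebra $\OS(\A)$ of a central complex hyperplane arrangement $\A$ is the cohomology ring of its complement \cite{OS80}. It depends only on the matroid of $\A$, and by Papadima and Yuzvinsky \cite{PY99} it is Koszul exactly when the complement is a rational $K(\pi,1)$ space. The usual way to prove that an algebra is Koszul is to exhibit a quadratic Gr\"obner basis. Bj\"orner--Ziegler \cite{BZ91} and Peeva \cite{Pee03} showed that $\OS(\A)$ has one in its standard generators if and only if $\A$ is supersolvable. An algebra which acquires one after a linear change of generators is called \emph{G-quadratic}. Thus
\[
\A \text{ is supersolvable}\ \Longrightarrow\ \OS(\A) \text{ is G-quadratic}\ \Longrightarrow\ \OS(\A) \text{ is Koszul}.
\]

Shelton and Yuzvinsky \cite{SY97} asked in 1997 whether the composite implication can be reversed. Le, Lowen and McCullough \cite[Theorem 1]{LLM26} have now shown that it cannot: in each rank $r\ge3$ there is a round, non-supersolvable arrangement over $\QQ$ whose Orlik--Solomon algebra is Koszul. Their examples built from parallel connections are G-quadratic \cite[Corollary 6.5]{LLM26}, so the first implication is strict. They left the second one open.

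\begin{Qst}[{\cite[Question 9.4]{LLM26}}]\label{qst:G}
Can the Orlik--Solomon algebra of a central arrangement be Koszul without being G-quadratic?
\end{Qst}

\noindent
McCullough and Mere \cite{MM21} had separated the two properties for general quotients of exterior algebras. Our main result separates them for arrangements, in every possible rank.

\begin{IntroThm}\label{thm:main}
Let $r\geq3$ and let $a\geq\max(5,2r-5)$ be odd. There is a round (hence irreducible) central arrangement $\A$ of rank $r$, defined over $\QQ$ and with Poincar\'e polynomial $(1+t)(1+at)^{r-1}$, such that the following hold over every coefficient field.
\begin{enumerate}
\item $\OS(\A)$ is Koszul.
\item $\OS(\A)$ has no quadratic Gr\"obner basis for any basis of $\OS(\A)_1$ and any monomial order, whether it is presented as a quotient of an exterior algebra or of a free associative algebra.
\end{enumerate}
\end{IntroThm}

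\noindent
Part (2) for the standard generators says that $\A$ is not supersolvable, so Theorem~\ref{thm:main} contains \cite[Theorem 1]{LLM26}. For $r=3$ and $a=5$, our arrangement is the one with eleven planes in \cite[Example 3.5]{LLM26}.

The difficulty in (2) is that the generators are arbitrary. A quadratic initial ideal is encoded by a graph, and the Hilbert function constrains this graph; this standard device appears for instance in \cite{MM21}. In our examples it forces a Tur\'an graph, which is not yet a contradiction. We then show that deleting suitable hyperplanes deletes vertices of the graph, whatever the coordinates. After enough deletions, an edge appears inside one of the parts.

Denham, Garrousian and Toh\v{a}neanu \cite[Question 4.7]{DGT14} asked the analogue of the Shelton--Yuzvinsky question for the Orlik--Terao algebra $\OT(\A)$. For $\OT(\A)$ and its Artinian quotient $\AOT(\A)$, counterexamples of rank $r\ge5$ are given in \cite[Theorem 5]{LLM26}. Since arrangements of rank at most $2$ are supersolvable, the next result covers the whole range.

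\begin{IntroThm}\label{thm:OT}
For every $r\ge3$, the arrangement $\A$ of Theorem~\ref{thm:main} is not supersolvable, while both $\OT(\A)$ and $\AOT(\A)$ are Koszul.
\end{IntroThm}

The proofs of Koszulness in \cite{LLM26} rest on modular flats, following Falk and Proudfoot \cite{FP02}. They preserve the property that the Poincar\'e polynomial splits into linear factors over $\ZZ$, and \cite[Question 9.3]{LLM26} asks whether Koszulness forces this property. We prove a criterion of a different kind, modeled on Terao's addition theorem for free arrangements \cite{Ter80}. As in \cite{LLM26}, a matroid is called \emph{OS-Koszul} if its Orlik--Solomon algebra is Koszul.

\begin{IntroThm}\label{thm:addition}
Let $M$ be a simple matroid of rank $3$ and let $e$ be an element such that $M\del e$ is OS-Koszul. Suppose that $M\del e$ has a submatroid $M_0$ of rank $3$ with a modular line $L_0$, such that one line of $M$ through $e$ contains $L_0$ and every other line of $M$ through $e$ contains exactly one element of $M_0$. Then $M$ is OS-Koszul.
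\end{IntroThm}

\noindent
This criterion does not preserve splitting, and it answers the question negatively for matroids.

\begin{IntroThm}\label{thm:split}
For every $r\ge3$ and every odd $m\ge3$, there is a connected simple matroid of rank $r$ which is OS-Koszul over every field and has Poincar\'e polynomial
\[
(1+t)(1+2t)^{r-3}\bigl(1+(4m+1)t+(3m^2+4m-2)t^2\bigr).
\]
The last factor is irreducible over $\QQ$.
\end{IntroThm}

\noindent
The smallest of these matroids has $14$ elements and Poincar\'e polynomial $(1+t)(1+13t+37t^2)$. None of them is realizable over a field, so Theorem~\ref{thm:split} does not settle the question for arrangements. It shows that an affirmative answer would have to use realizability.

\subsection*{Roadmap}
Section~\ref{sec:background} fixes notation and collects the known results that we use. Theorem~\ref{thm:addition} is proved in Section~\ref{sec:addition}. We construct the arrangements of Theorem~\ref{thm:main} in Section~\ref{sec:family} and exclude quadratic Gr\"obner bases in Section~\ref{sec:groebner}. Sections~\ref{sec:OT} and~\ref{sec:split} prove Theorems~\ref{thm:OT} and~\ref{thm:split}. Section~\ref{sec:questions} explains why adding one hyperplane at a time cannot yield a realizable version of Theorem~\ref{thm:split} in rank $3$, and records what remains open.

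\section{Background}\label{sec:background}

\subsection{Matroids and arrangements}
All matroids are simple; see \cite{Oxl11,OT92} for general background. We identify a central arrangement with a set of defining linear forms and with its matroid. Let $M$ be a matroid on a set $E$. Its flats of rank $2$ are called \textbf{lines}, and $\nu_e$ denotes the number of lines through $e\in E$. We write $\pi(M,t)$ for the Poincar\'e polynomial and put $\bar\pi(M,t)=\pi(M,t)/(1+t)$. If $M$ and $M\del e$ both have rank $3$, then deletion and contraction give
\begin{equation}\label{eq:deletion}
\bar\pi(M,t)=\bar\pi(M\del e,t)+t\bigl(1+(\nu_e-1)t\bigr).
\end{equation}

A flat $F$ is \textbf{modular} if it meets every flat $G$ with $\operatorname{rk}F+\operatorname{rk}G>\operatorname{rk}M$ \cite[Theorem 3.3]{Bry75}. Thus a coatom $F$ is modular if and only if it meets the line through any two elements outside it. In that case $\pi(M,t)=\pi(M|_F,t)(1+|E-F|\,t)$. A matroid is \textbf{supersolvable} if it has a complete flag of modular flats. In rank $3$, this means that it has a modular line.

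A matroid is \textbf{round} if its ground set is not the union of two proper flats. Round matroids are connected. If $M$ has a basis in which every pair lies in a three-element circuit, then $M$ is round \cite[Proposition 2.2]{LLM26}.

\subsection{Orlik--Solomon and Orlik--Terao algebras}
Fix a field $\KK$. The \textbf{Orlik--Solomon algebra} $\OS(M)$ is the exterior algebra over $\KK$ on generators $\xi_e$, $e\in E$, modulo the products $(\xi_{e_1}-\xi_{e_0})\cdots(\xi_{e_s}-\xi_{e_0})$ for the circuits $\{e_0,\dots,e_s\}$ of $M$. It vanishes in degrees above the rank of $M$. The differences $\xi_e-\xi_f$ generate the \textbf{reduced} algebra $\rOS(M)$. We have $\OS(M)\cong\bigwedge\KK\otimes\rOS(M)$, so one of these two algebras is Koszul if and only if the other is.

For a complex arrangement $\A$, the \textbf{Orlik--Terao algebra} is $\OT(\A)=\CC[1/\alpha:\alpha\in\A]$, with its generators in degree one. Its quotient by the squares of the generators is $\AOT(\A)$. The Hilbert series of $\OS$ and $\AOT$ is $\pi(t)$, and that of $\OT$ is $\pi(t/(1-t))$ \cite{OT94,Ter02}.

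Given a total order on $E$, a set is \textbf{nbc} if it contains no circuit with its least element removed. The algebra $\OT$ has a basis consisting of the monomials with nbc support \cite[Theorem 4]{PS06}. The algebras $\OS$ and $\AOT$ have bases consisting of the squarefree monomials with nbc support \cite{OT92,OT94}.

The next lemma is due to \cite[\S3]{LLM26} for $\OS$; the freeness statement for $\OT$ is in \cite{DGT14}. We include a proof covering all three algebras.

\begin{Lm}\label{lm:modular}
Let $\Alg$ be one of $\OS$, $\OT$, $\AOT$, and let $F$ be a modular flat of $M$. Write $(F)$ for the ideal of $\Alg(M)$ generated by the generators indexed by $F$.
\begin{enumerate}
\item The Hilbert series of $\Alg(M)/(F)$ is that of $\Alg(M)$ divided by that of $\Alg(M|_F)$.
\item If $\Alg(M|_F)$ is Koszul, then $\Alg(M)$ is Koszul if and only if $\Alg(M)/(F)$ is.
\item If $F$ is a coatom and $\Alg(M|_F)$ is Koszul, then $\Alg(M)$ is Koszul. In particular, $\Alg(M)$ is Koszul when $M$ is supersolvable.
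\end{enumerate}
\end{Lm}

\begin{proof}
Order $E$ so that $F$ comes first. By \cite[Theorem 1.6]{BO81}, a set is nbc if and only if its intersections with $F$ and with $E-F$ are both nbc. Hence $\Alg(M)$ is a free $\Alg(M|_F)$-module on the basis monomials supported in $E-F$. This gives (1).

If $\Alg(M|_F)$ is Koszul, tensor the linear resolution of the residue field over it with $\Alg(M)$. The result is a linear resolution of $\Alg(M)/(F)$ over $\Alg(M)$. When a quotient of a graded algebra has a linear resolution over it, the algebra is Koszul if and only if the quotient is \cite[Ch.~2, Corollary 5.4]{PP05}. This gives (2).

Suppose $F$ is a coatom. Two distinct elements outside $F$ form a circuit with an element of $F$, so the product of their generators lies in $(F)$. The nbc subsets of $E-F$ are the sets of size at most one. Thus $\Alg(M)/(F)$ is defined by quadratic monomials and is Koszul, which gives (3).
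\end{proof}

\subsection{The quadratic dual}
Let $\widetilde V(M)$ be the dual space of $\OS(M)_1$, with basis $v_e$ dual to the $\xi_e$. For $L\subseteq E$ put $\sigma_L=\sum_{e\in L}v_e$. We identify $v\wedge w$ with $v\otimes w-w\otimes v$. The annihilator of the quadratic relations of $\OS(M)$ is
\[
\widetilde R(M)=\operatorname{span}\{v_e\wedge\sigma_L : L\text{ a line},\ e\in L\}\subseteq{\textstyle\bigwedge^2}\widetilde V(M).
\]
It has dimension $\sum_L(|L|-1)$. Summing over the lines through $e$ shows that it contains $v_e\wedge\sigma_E$ for every $e$.

Put $V(M)=\widetilde V(M)/\KK\sigma_E$, and let $R(M)$ be the image of $\widetilde R(M)$ in $\bigwedge^2V(M)$. These spaces are dual to $\rOS(M)_1$ and $\rOS(M)_2$, and
\begin{equation}\label{eq:dimR}
\dim R(M)=\sum_L(|L|-1)-(|E|-1).
\end{equation}
The quadratic dual of $\rOS(M)$ is the quotient $U(M)=T(V(M))/(R(M))$ of the tensor algebra. It is the enveloping algebra of the reduced holonomy Lie algebra of $M$.

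Setting $v_e=0$ identifies $V(M)/\KK v_e$ with $V(M\del e)$ and maps $R(M)$ onto $R(M\del e)$. So $U(M)$ maps onto $U(M_0)$ for every nonempty submatroid $M_0$. Define
\[
C_e=\operatorname{span}\{\sigma_{L-e}: L\text{ a line through }e\}\subseteq V(M\del e).
\]
The sets $L-e$ partition $E-e$. Hence any $\nu_e-1$ of these vectors form a basis of $C_e$. The product $v_e\wedge c$ depends only on $c$ modulo $v_e$, and $v_e\wedge C_e\subseteq R(M)$. Counting dimensions with \eqref{eq:dimR}, we obtain an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow C_e\xrightarrow{\ v_e\wedge-\ }R(M)\longrightarrow R(M\del e)\longrightarrow0.
\end{equation}

\section{An addition theorem}\label{sec:addition}

In this section we prove Theorem~\ref{thm:addition}. In rank $3$, Koszulness amounts to the injectivity of one matrix over $U(M)$, and this can be tested on any nonzero module. These ideas belong to Anick's theory of strongly free sets \cite{Ani82}; Lemma~\ref{lm:test} is a Lie analogue of a lifting argument for group rings due to Strebel \cite{Str74}.

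Write $V=V(M)$ and $U=U(M)$. For a vector space $W$, a subspace $\Omega\subseteq V\otimes W$ and a right $U$-module $N$, let
\[
\partial_N^\Omega\colon N\otimes\Omega\longrightarrow N\otimes W
\]
be the restriction of the map $n\otimes v\otimes w\mapsto nv\otimes w$. We use this for $R(M)\subseteq V\otimes V$ and for subspaces of $V=V\otimes\KK$.

\begin{Lm}\label{lm:test}
If $\partial^\Omega_N$ is injective for some nonzero right $U$-module $N$, then $\partial_U^\Omega$ is injective.
\end{Lm}

\begin{proof}
Let $v\in V$ act on $N\otimes U$ by $(n\otimes u)v=nv\otimes u+n\otimes uv$. Since $U$ is a Hopf algebra, this is a nonzero free $U$-module. It therefore suffices to prove that $\partial^\Omega_{N\otimes U}$ is injective. Given a nonzero element of its kernel, take the component of lowest degree in $U$. This is a nonzero element of the kernel of $\partial_N^\Omega\otimes\mathrm{id}_U$, a contradiction.
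\end{proof}

\begin{Lm}\label{lm:rank3}
A matroid $M$ of rank $3$ is OS-Koszul if and only if $\partial_U^{R(M)}$ is injective.
\end{Lm}

\begin{proof}
The sequence $U\otimes R(M)\to U\otimes V\to U\to\KK\to0$ is always exact. If $\rOS(M)$ is Koszul, then so is $U$. Since $\rOS(M)_3=0$, this sequence is then the whole Koszul resolution, and its first map is injective.

Conversely, if the first map is injective, then $\KK$ has a linear resolution of length at most $2$ over $U$. So $U^!$ is Koszul and vanishes in degrees $\ge3$. The surjection $U^!\to\rOS(M)$ is bijective in degrees $\le2$, hence is an isomorphism.
\end{proof}

The next lemma is a case of the semidirect product decomposition of Kohno \cite{Koh85} and Jambu \cite{Jam90}.

\begin{Lm}\label{lm:fiber}
Let $M$ have rank $3$ and a modular line $L_0$. Let $W\subseteq V$ be the span of the $v_y$ with $y\notin L_0$. Then $\partial_U^W\colon U\otimes W\to U$ is injective.
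\end{Lm}

\begin{proof}
Choose $e_0\in L_0$, and put $X=L_0-e_0$ and $Y=E-L_0$. The $v_g$ with $g\in X\cup Y$ form a basis of $V$. For $g\in X$ and $y\in Y$, let $L$ be the line through $g$ and $y$. Then $L-g\subseteq Y$, and the relation $v_y\wedge\sigma_L$ reads
\[
[v_g,v_y]=[v_y,\sigma_{L-g}].
\]
These $|X||Y|$ relations are independent. They span $R(M)$ because $\bar\pi(M,t)=(1+|X|t)(1+|Y|t)$. They present the semidirect product in which the free Lie algebra on $X$ acts by derivations on the free Lie algebra on $Y$. Hence the products (word in $X$)(word in $Y$) form a basis of $U$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:addition}]
Put $N=U(M\del e)$. The vectors $\sigma_{L-e}$, for the lines $L\ni e$ not containing $L_0$, form a basis of $C_e$. By hypothesis, the map $V(M\del e)\to V(M_0)$ sends this basis bijectively to the vectors $v_y$ with $y\in E(M_0)-L_0$. By Lemma~\ref{lm:fiber}, $\partial^{C_e}$ is injective on the $N$-module $U(M_0)$. By Lemma~\ref{lm:test} for the matroid $M\del e$, the map $\partial_N^{C_e}$ is injective.

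Now regard $N$ as a right $U(M)$-module, on which $v_e$ acts as zero. For $c\in C_e$ we have
\[
\partial_N^{R(M)}\bigl(n\otimes(v_e\wedge c)\bigr)=-nc\otimes v_e .
\]
So $\partial_N^{R(M)}$ maps $N\otimes(v_e\wedge C_e)$ injectively into $N\otimes\KK v_e$. By \eqref{eq:sequence}, the induced map on the quotients is
\[
\partial_N^{R(M\del e)}\colon N\otimes R(M\del e)\longrightarrow N\otimes V(M\del e).
\]
This is injective by Lemma~\ref{lm:rank3}, since $M\del e$ is OS-Koszul. Hence $\partial_N^{R(M)}$ is injective. Lemmas~\ref{lm:test} and~\ref{lm:rank3} show that $M$ is OS-Koszul.
\end{proof}

\section{A family of Koszul arrangements}\label{sec:family}

We now construct the arrangements of Theorem~\ref{thm:main} and prove its first part. Write $a=2k+3$, so that $k\ge\max(1,r-4)$, and put $S=\{-k,\dots,k\}$.

\begin{Df}\label{df:family}
In coordinates $x,y,z$, let
\[
\B=\{z,\ x-y,\ x+y\}\cup\{x-iz,\ y-iz: i\in S\},
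\]
and let $\A_3=\B\cup\{e,f\}$, where
\[
e=y-(k+1)z,\qquad f=x-(k+1)z.
\]
For $4\le j\le r$, introduce a new coordinate $w_j$ and put $\A_j=\A_{j-1}\cup\{w_j-\lambda:\lambda\in\Lambda_j\}$, where
\[
\Lambda_j=\{x,y,w_4,\dots,w_{j-1}\}\cup\{iz: j-4-k\le i\le k\}.
\]
\end{Df}

\begin{Prop}\label{prop:family}
The arrangement $\A_r$ is round of rank $r$, has Poincar\'e polynomial $(1+t)(1+at)^{r-1}$, and is OS-Koszul over every field. For $4\le j\le r$, the flat $\A_{j-1}$ is a modular coatom of $\A_j$.
\end{Prop}

\begin{proof}
Put $L_x=\{z\}\cup\{x-iz:i\in S\}$ and $L_y=\{z\}\cup\{y-iz:i\in S\}$. Since $0\in S=-S$, any two forms of $\B-L_x$ are collinear with a form of $L_x$. Thus $L_x$ is a modular line of $\B$, and by symmetry so is $L_y$. Likewise $L_x\cup\{f\}$ is a modular line of $\B\cup\{f\}$. So $\B\cup\{f\}$ is OS-Koszul, and its reduced Poincar\'e polynomial is $(1+(a-1)t)(1+at)$.

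The lines of $\A_3$ through $e$ are
\begin{equation}\label{eq:lines-e}
L_y\cup\{e\},\qquad\{e,\,x-iz\}\ \ (i\in S),\qquad\{e,\,f,\,x-y\},\qquad\{e,\,x+y\}.
\end{equation}
Hence $\nu_e=a+1$, and \eqref{eq:deletion} gives $\bar\pi(\A_3,t)=(1+at)^2$. Theorem~\ref{thm:addition}, with $M_0=\B$ and $L_0=L_y$, shows that $\A_3$ is OS-Koszul.

Each $\Lambda_j$ has $a$ elements, and the difference of any two of them is a multiple of a form in $\A_{j-1}$. So $\A_{j-1}$ is a modular coatom of $\A_j$. This gives the Poincar\'e polynomial, and Lemma~\ref{lm:modular}(3) gives Koszulness.

Finally, the bound on $k$ ensures that $0,z\in\Lambda_j$ for all $j$. So $\A_r$ contains the basis $z,x,y,w_4,\dots,w_r$ and, up to sign, all differences of its members. It is therefore round.
\end{proof}

\section{Excluding quadratic Gr\"obner bases}\label{sec:groebner}

In this section we prove the second part of Theorem~\ref{thm:main}. We use only the monotonicity of a monomial order in degree two, so the order need not come from a weight vector.

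Let $V$ be a vector space with a basis totally ordered by $\prec$. A total order $\prec$ on the two-element subsets of the basis is \textbf{admissible} if $\{u,w\}\prec\{u,w'\}$ whenever $w\prec w'$ and $u\notin\{w,w'\}$. For $0\ne v\in V$, let $\lead(v)$ be the largest basis vector occurring in $v$. For a subspace $C$, let $\lead(C)$ be the set of all $\lead(c)$ with $0\neq c\in C$; it has $\dim C$ elements. A nonzero element of $\bigwedge^2V$ has a \textbf{leading pair}, defined in the same way.

\begin{Df}
For a subspace $\Omega\subseteq\bigwedge^2V$, the graph $\Gamma(\Omega)$ has the basis of $V$ as its vertex set and the leading pairs of the nonzero elements of $\Omega$ as its edges.
\end{Df}

\noindent
This graph has $\dim\Omega$ edges.

\begin{Lm}\label{lm:graph}
Let $M$ have rank $r$. Suppose that $\OS(M)$ has a quadratic Gr\"obner basis in either of the senses of Theorem~\ref{thm:main}. Then there are an ordered basis of $\widetilde V(M)$ and an admissible order for which $\Gamma(\widetilde R(M))$ has no clique of size $r+1$.
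\end{Lm}

\begin{proof}
Let $\eta_1,\dots,\eta_n$ be the chosen basis of $\OS(M)_1$ and $<$ the monomial order. Give $\widetilde V(M)$ the dual basis, in the reverse order. A monomial is \emph{standard} if it is not the $<$-largest term of a relation. By Gaussian elimination, the standard monomials of degree two are dual to the $<$-smallest terms of the nonzero elements of $\widetilde R(M)$.

In the exterior case, order the pairs by the reverse of $<$. This order is admissible, and the edges of $\Gamma(\widetilde R(M))$ are the standard monomials of degree two. Since the Gr\"obner basis is quadratic, a clique of size $r+1$ would give a standard monomial of degree $r+1$.

In the associative case, attach to the pair $\{i,j\}$ the $<$-smaller of the words $\eta_i\eta_j$ and $\eta_j\eta_i$, and order the pairs by the reverse of the order on these words. This order is admissible too. The elements of $\widetilde R(M)$ are alternating tensors, so the word attached to each edge is standard. This orients the edges. A clique of size $r+1$ would be a tournament, and so would contain a directed Hamiltonian path. The path spells a word of length $r+1$ whose subwords of length two are standard, so this word is standard.

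Both cases contradict $\OS(M)_{r+1}=0$.
\end{proof}

Let $0\neq v\in V$ and $u=\lead(v)$. The basis vectors other than $u$ give a basis of $V/\KK v$, which inherits both orders. The next lemma describes the passage to this quotient.

\begin{Lm}\label{lm:eliminate}
Let $v$ and $u$ be as above, and let $\Omega\subseteq\bigwedge^2V$ have image $\overline\Omega$ in $\bigwedge^2(V/\KK v)$.
\begin{enumerate}
\item If $0\neq c\in V$ and $\lead(c)\ne u$, then $v\wedge c$ has leading pair $\{u,\lead(c)\}$, and the image of $c$ in $V/\KK v$ has leading vector $\lead(c)$.
\item Let $C\subseteq V/\KK v$ be a subspace with $v\wedge C\subseteq\Omega$. Then $u$ has degree at least $\dim C$ in $\Gamma(\Omega)$. If equality holds, then the set of neighbors of $u$ is $\lead(C)$, and $\Gamma(\overline\Omega)=\Gamma(\Omega)-u$.
\end{enumerate}
\end{Lm}

\begin{proof}
(1) Put $w=\lead(c)$. Each term of $v\wedge c$ comes from basis vectors $u'\ne w'$ with $u'\preceq u$ and $w'\preceq w$. We cannot have both $u'=w$ and $w'=u$. So at least one of $\{u',w\}$ and $\{u,w'\}$ is a two-element set, and admissibility shows that it lies weakly between $\{u',w'\}$ and $\{u,w\}$. Thus $\{u',w'\}\prec\{u,w\}$ unless $(u',w')=(u,w)$. This proves the first claim. The second holds because passing to $V/\KK v$ replaces $u$ by a combination of smaller basis vectors.

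(2) Lift the elements of $C$ to vectors not involving $u$. By (1), $u$ is adjacent to every element of $\lead(C)$. This gives the bound on the degree, and the set of neighbors when equality holds.

Now let $\omega\in\Omega$ have a leading pair which does not contain $u$. In the quotient, each term $u\wedge w$ of $\omega$ becomes a combination of smaller terms, so the leading pair is unchanged. Hence $\Gamma(\overline\Omega)$ contains $\Gamma(\Omega)-u$, which has $\dim\Omega-\deg u$ edges. On the other hand $v\wedge C$ maps to zero, so $\Gamma(\overline\Omega)$ has at most $\dim\Omega-\dim C$ edges. If $\deg u=\dim C$, the two graphs are equal.
\end{proof}

\noindent
By \eqref{eq:sequence}, part (2) applies to the deletion of any element $h$ from a matroid $M$, with $v=v_h$, $\Omega=R(M)$, $\overline\Omega=R(M\del h)$ and $C=C_h$. Recall that $\dim C_h=\nu_h-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
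We take $\A=\A_r$. By Proposition~\ref{prop:family}, only (2) remains to be proved. Suppose it fails, and choose a basis and an admissible order as in Lemma~\ref{lm:graph}.

\smallskip\noindent\emph{Step 1: the graph is a Tur\'an graph.}
Apply Lemma~\ref{lm:eliminate} with $v=\sigma_E$ and $C=V(\A_r)$. The vertex $\lead(\sigma_E)$ is adjacent to all the others, and deleting it leaves $\Gamma(R(\A_r))$. So the latter graph has no clique of size $r$. Since $\bar\pi(\A_r,t)=(1+at)^{r-1}$, it has $(r-1)a$ vertices and $\binom{r-1}{2}a^2$ edges. By the equality case of Tur\'an's theorem \cite{Tur41}, it is the complete multipartite graph with $r-1$ parts of size $a$.

\smallskip\noindent\emph{Step 2: reduction to rank $3$.}
For $j=r,r-1,\dots,4$, delete the hyperplanes of $\A_j-\A_{j-1}$ one at a time. We claim that when $s$ of them remain, the graph is complete multipartite with $j-2$ parts of size $a$ and one part of size $s$.

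Assume this for some $1\leq s\le a$, and let $h$ be one of the $s$ remaining hyperplanes. Since $\A_{j-1}$ is a modular coatom, each line through $h$ contains exactly one element of $\A_{j-1}$. Hence
\[
\dim C_h=|\A_{j-1}|-1=(j-2)a.
\]
Every vertex has degree at most $(j-2)a$, with equality only in a part of size $s$. By Lemma~\ref{lm:eliminate}(2), $\lead(v_h)$ lies in such a part, and deleting $h$ deletes this vertex. This proves the claim by induction.

We conclude that $\Gamma(R(\A_3))$ is complete bipartite, with parts $P$ and $Q$ of size $a$.

\smallskip\noindent\emph{Step 3: two more deletions.}
By \eqref{eq:lines-e}, $\dim C_e=a$. We may assume that $\lead(v_e)\in P$. Lemma~\ref{lm:eliminate}(2) gives $\lead(C_e)=Q$, and shows that the graph of $\B\cup\{f\}$ is complete bipartite with parts $P-\lead(v_e)$ and $Q$. Since $\{e,x\}$ is a line, $v_x\in C_e$. So the vector $v_x\in V(\B\cup\{f\})$ has a leading vector $q\in Q$.

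The lines of $\B\cup\{f\}$ through $f$ are
\[
L_x\cup\{f\},\qquad\{f,\,y-iz\}\ \ (i\in S),\qquad\{f,\,x-y\},\qquad\{f,\,x+y\}.
\]
So $\dim C_f=a$. The vertices of $Q$ now have degree $a-1$, so $\lead(v_f)$ lies in the other part and has degree $a$. Applying Lemma~\ref{lm:eliminate} again, we obtain three facts about $V(\B)$:
\begin{itemize}
\item no edge of $\Gamma(R(\B))$ joins two vertices of $Q$;
\item $\lead(C_f)=Q$;
\item $\lead(v_x)=q$, because $q\neq\lead(v_f)$.
\end{itemize}

\smallskip\noindent\emph{Step 4: the contradiction.}
Since $k\ge1$, the vectors $v_{y-z}$ and $v_{y+z}$ span a two-dimensional subspace of $C_f$. This subspace contains a nonzero vector $c$ with $\lead(c)=q'\in Q-\{q\}$. Both $\{x,y-z\}$ and $\{x,y+z\}$ are lines of $\B$, so $v_x\wedge c\in R(\B)$. By Lemma~\ref{lm:eliminate}(1), its leading pair is $\{q,q'\}$. This is an edge inside $Q$, a contradiction.
\end{proof}

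\section{Koszul Orlik--Terao algebras}\label{sec:OT}

To treat the commutative algebras, we realize $\A_3$ as a fiber of a supersolvable arrangement over a modular flat. This is the first construction of \cite{LLM26}. The identification of the two quotient algebras below is, for $\OT$, a case of the modular decomposition in \cite{DGT14}.

Introduce a coordinate $w$, and put
\[
\N=\B\cup\{w-x,\ w-y\}\cup\{w-iz:i\in S\},\qquad F=\{z\}\cup\{w-iz:i\in S\}.
\]
As in Proposition~\ref{prop:family}, $\B$ is a modular coatom of $\N$. Thus $\N$ is supersolvable, and
\[
\pi(\N|_F,t)=(1+t)(1+(2k+1)t),\qquad\pi(\N,t)=\pi(\N|_F,t)\,(1+at)^2.
\]

\begin{Lm}\label{lm:Fmodular}
The line $F$ is modular in $\N$.
\end{Lm}

\begin{proof}
We must show that $F$ meets every flat of rank $3$. Let $p\in\CC^4$ be a point where no form of $F$ vanishes, scaled so that $z(p)=1$. Then $w(p)\notin S$. It suffices to show that the forms of $\N$ vanishing at $p$ span a space of dimension at most $2$.

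If neither $w-x$ nor $w-y$ vanishes at $p$, then these forms involve only $x,y,z$. The claim follows because $z(p)\neq0$. Otherwise, by symmetry, we may assume that $x(p)=w(p)\notin S$. If $y(p)\in S$, then only $w-x$ and one form $y-iz$ vanish at $p$. If $y(p)\notin S$, then the forms vanishing at $p$ involve only $x,y,w$, and the claim follows because $w(p)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OT}]
By Theorem~\ref{thm:main}(2), $\A_r$ is not supersolvable. Let $\Alg$ be $\OT$ or $\AOT$. By Lemma~\ref{lm:modular}(3) and Proposition~\ref{prop:family}, it suffices to show that $\Alg(\A_3)$ is Koszul.

The substitution $w=(k+1)z$ sends each form of $\N$ to a nonzero multiple of a form of $\A_3$, and every form of $\A_3$ occurs. It sends the forms of $F$ to multiples of $z$. It therefore induces a surjection
\[
\Alg(\N)/(F)\longrightarrow\Alg(\A_3)/(\{z\}).
\]
The flat $F$ is modular by Lemma~\ref{lm:Fmodular}, and $\{z\}$ is modular because it has rank one. By Lemma~\ref{lm:modular}(1), both sides have Hilbert series $(1+as)^2$, where $s=t/(1-t)$ for $\OT$ and $s=t$ for $\AOT$. So the map is an isomorphism.

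The algebras $\Alg(\N)$, $\Alg(\N|_F)$ and $\Alg(\{z\})$ are Koszul by supersolvability. Lemma~\ref{lm:modular}(2), applied to $\N$ and then to $\A_3$, shows that $\Alg(\A_3)$ is Koszul.
\end{proof}

\section{Poincar\'e polynomials which do not split}\label{sec:split}

We now apply Theorem~\ref{thm:addition} to a matroid in which $\nu_e-1$ lies strictly between the two exponents of $M\del e$. For $m=3$, it is a small modification of the projective plane of order $3$.

Fix an odd integer $m\ge3$. All indices in this section lie in $\ZZ/m$. Let $E$ consist of the $4m+2$ elements
\[
o,\ e,\ f,\qquad p_i\ \ (i\ne0),\qquad q_j,\ x_j,\ w_j\ \ (j\in\ZZ/m).
\]
Consider the following subsets of $E$:
\begin{itemize}
\item the four sets
\begin{align*}
&\{o\}\cup\{p_i\}_{i\neq0}, && \{o\}\cup\{q_j\}_j,\\
&X=\{o,e\}\cup\{x_j\}_j, && W=\{o,f\}\cup\{w_j\}_j;
\end{align*}
\item the sets $\{p_i,q_j,x_{i+j},w_{i-j}\}$, for $i\ne0$ and all $j$;
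\item the sets $\{f,q_j,x_j\}$ and $\{e,q_j,w_{-j}\}$, for all $j$;
\item the set $\{e,f,p_1\}$.
\end{itemize}
Since $m$ is odd, any two of $i$, $j$, $i+j$, $i-j$ determine the other two. The pairs $\{q_j,x_j\}$ and $\{q_j,w_{-j}\}$ correspond to the omitted value $i=0$. It follows that two of the listed sets share at most one element. So they are the lines with at least three elements of a simple matroid $M$ of rank $3$ on $E$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We first show that $W$ is a modular line of $M\del e$. The elements of $M\del e$ outside $W$ are the $p_i$, $q_j$ and $x_j$. Two with the same letter are collinear with $o$. The pair $\{q_j,x_j\}$ is collinear with $f$. Every other pair lies in a set $\{p_i,q_j,x_{i+j},w_{i-j}\}$. So $M\del e$ is supersolvable, hence OS-Koszul, and
\[
\bar\pi(M\del e,t)=(1+(m+1)t)(1+(3m-1)t).
\]

Let $M_0$ be the restriction of $M$ to $o$ and the elements $p_i$, $q_j$, $x_j$. The line $L_0=X-e$ is modular in $M_0$: two elements outside it are collinear with $o$ if they have the same letter, and $p_i,q_j$ are collinear with $x_{i+j}$. The lines of $M$ through $e$ are
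\[
X,\qquad\{e,q_j,w_{-j}\}\ \ (j\in\ZZ/m),\qquad\{e,f,p_1\},\qquad\{e,p_i\}\ \ (i\ne0,1).
\]
The first contains $L_0$, and each of the others contains exactly one element of $M_0$. By Theorem~\ref{thm:addition}, $M$ is OS-Koszul over every field.

Since $\nu_e=2m$, formula \eqref{eq:deletion} gives
\begin{equation}\label{eq:piM}
\begin{aligned}
\bar\pi(M,t)&=(1+(m+1)t)(1+(3m-1)t)+t(1+(2m-1)t)\\
&=1+(4m+1)t+(3m^2+4m-2)t^2 .
\end{aligned}
\end{equation}
The discriminant is $(2m-2)^2+5$. It lies strictly between $(2m-2)^2$ and $(2m-1)^2$, so the polynomial is irreducible over $\QQ$. Each line has at most $m+2$ elements, so $M$ is round and hence connected. This proves the case $r=3$.

To raise the rank by one, take the parallel connection with a three-point line. The result is connected and has the previous matroid as a modular coatom, with two elements outside it. So it is OS-Koszul by Lemma~\ref{lm:modular}(3), and its Poincar\'e polynomial gains a factor $1+2t$.
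\end{proof}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:main} answers Question~\ref{qst:G} completely. Theorem~\ref{thm:split} falls short of the statement one would most like, in which the matroid is realized by a complex arrangement. By Terao's factorization theorem \cite{Ter81}, such an arrangement would not be free. We end by locating the obstacle.

For an arrangement $\A$ of rank $3$ over any field, put $\chi(\A,T)=T^2\,\bar\pi(\A,-1/T)$. For $h\in\A$, put $n_h=\nu_h-1$. In this notation, results of Abe read as follows.

\begin{Thm}[{\cite[Theorem 1.1 and Corollary 1.2]{Abe14}}]\label{thm:abe}
Let $\A$ be an arrangement of rank $3$ over any field, and let $h\in\A$.
\begin{enumerate}
\item We have $\chi(\A,n_h)\ge0$. If equality holds, then $\A$ is free.
\item If $\A-h$ has rank $3$ and is free with exponents $1\leq\alpha\le\beta$, then $n_h=\alpha$ or $n_h\ge\beta$.
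\end{enumerate}
\end{Thm}

\noindent
For the matroid $M$ of Section~\ref{sec:split}, formula \eqref{eq:piM} gives $\chi(M,n_e)=-m(m-2)<0$. So $M$ is not realizable over any field. The following shows that this is unavoidable when one adds a single hyperplane to a free arrangement.

\begin{Prop}\label{prop:barrier}
Let $\A$ and $\A-h$ be OS-Koszul arrangements of rank $3$ over any field. If $\A-h$ is free, then so is $\A$.
\end{Prop}

\begin{proof}
Let $1\le\alpha\le\beta$ be the exponents of $\A-h$, and put $n=n_h$. By \eqref{eq:deletion},
\[
\chi(\A,T)=(T-\alpha)(T-\beta)-(T-n)=(T-\alpha-1)(T-\beta)+(n-\beta).
\]
If $n\in\{\alpha,\beta\}$, then $\chi(\A,n)=0$ and $\A$ is free by Theorem~\ref{thm:abe}(1). Otherwise $n\ge\beta+1$ by Theorem~\ref{thm:abe}(2). For real $T\ge\beta$ we have $(T-\alpha-1)(T-\beta)\ge-1/4$, and so $\chi(\A,T)>0$.

By Koszulness, $U(\A)$ and $U(\A-h)$ have Hilbert series $1/\bar\pi(\A,-t)$ and $1/((1-\alpha t)(1-\beta t))$. The first algebra maps onto the second, so the first series has radius of convergence $\rho\le1/\beta$. Its coefficients are nonnegative, so $\rho$ is a pole by Pringsheim's theorem. Then $1/\rho\ge\beta$ is a root of $\chi(\A,T)$, a contradiction.
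\end{proof}

Consequently, if there is a non-free OS-Koszul arrangement of rank $3$, then a smallest one has no OS-Koszul deletion of rank $3$. We do not know how to prove Koszulness for such an arrangement, so the following remains open.

\begin{Qst}[{\cite[Questions 9.2 and 9.3]{LLM26}}]
Is every OS-Koszul complex arrangement free? Does its Poincar\'e polynomial at least split over $\ZZ$?
\end{Qst}

Between the G-quadratic and the Koszul algebras lie the \emph{LG-quadratic} algebras of \cite{MM21}, which are the quotients of G-quadratic algebras by regular sequences of linear forms. Our use of Tur\'an's theorem does not extend to the larger algebras that occur there.

\begin{Qst}
Is every Koszul Orlik--Solomon algebra LG-quadratic?
\end{Qst}

\begin{thebibliography}{LLM26}

\bibitem[Abe14]{Abe14} T.~Abe, \emph{Roots of characteristic polynomials and intersection points of line arrangements}, J. Singul. \textbf{8} (2014); arXiv:1302.3822.

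\bibitem[Ani82]{Ani82} D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem[BZ91]{BZ91} A.~Bj\"orner and G.~M.~Ziegler, \emph{Broken circuit complexes: factorizations and generalizations}, J. Combin. Theory Ser. B \textbf{51} (1991), 96--126.

\bibitem[Bry75]{Bry75} T.~Brylawski, \emph{Modular constructions for combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{203} (1975), 1--44.

\bibitem[BO81]{BO81} T.~Brylawski and J.~Oxley, \emph{The broken-circuit complex: its structure and factorizations}, European J. Combin. \textbf{2} (1981), 107--121.

\bibitem[DGT14]{DGT14} G.~Denham, M.~Garrousian and \c{S}.~Toh\v{a}neanu, \emph{Modular decomposition of the Orlik--Terao algebra}, Ann. Comb. \textbf{18} (2014), 289--312; arXiv:1211.4562.

\bibitem[FP02]{FP02} M.~Falk and N.~Proudfoot, \emph{Parallel connections and bundles of arrangements}, Topology Appl. \textbf{118} (2002), 65--83.

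\bibitem[Jam90]{Jam90} M.~Jambu, \emph{Fiber-type arrangements and factorization properties}, Adv. Math. \textbf{80} (1990), 1--21.

\bibitem[Koh85]{Koh85} T.~Kohno, \emph{S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures}, Invent. Math. \textbf{82} (1985), 57--75.

\bibitem[LLM26]{LLM26} T.~Le, C.~Lowen and J.~McCullough, \emph{Koszul Orlik--Solomon algebras from non-supersolvable arrangements}, arXiv:2609.03836 (2026).

\bibitem[MM21]{MM21} J.~McCullough and Z.~Mere, \emph{G-quadratic, LG-quadratic, and Koszul quotients of exterior algebras}, arXiv:2105.13457 (2021).

\bibitem[OS80]{OS80} P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[OT92]{OT92} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[OT94]{OT94} P.~Orlik and H.~Terao, \emph{Commutative algebras for arrangements}, Nagoya Math. J. \textbf{134} (1994), 65--73.

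\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[PY99]{PY99} S.~Papadima and S.~Yuzvinsky, \emph{On rational $K[\pi,1]$ spaces and Koszul algebras}, J. Pure Appl. Algebra \textbf{144} (1999), 157--167.

\bibitem[Pee03]{Pee03} I.~Peeva, \emph{Hyperplane arrangements and linear strands in resolutions}, Trans. Amer. Math. Soc. \textbf{355} (2003), 609--618.

\bibitem[PP05]{PP05} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\bibitem[PS06]{PS06} N.~Proudfoot and D.~Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem[SY97]{SY97} B.~Shelton and S.~Yuzvinsky, \emph{Koszul algebras from graphs and hyperplane arrangements}, J. London Math. Soc. (2) \textbf{56} (1997), 477--490.

\bibitem[Str74]{Str74} R.~Strebel, \emph{A homological approach to the derived series of a group}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

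\bibitem[Ter80]{Ter80} H.~Terao, \emph{Arrangements of hyperplanes and their freeness I}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 293--312.

\bibitem[Ter81]{Ter81} H.~Terao, \emph{Generalized exponents of a free arrangement of hyperplanes and Shepherd--Todd--Brieskorn formula}, Invent. Math. \textbf{63} (1981), 159--179.

\bibitem[Ter02]{Ter02} H.~Terao, \emph{Algebras generated by reciprocals of linear forms}, J. Algebra \textbf{250} (2002), 549--558.

\bibitem[Tur41]{Tur41} P.~Tur\'an, \emph{On an extremal problem in graph theory} (Hungarian), Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\end{thebibliography}

\end{document}
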